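# Linear Growth of Cat and Compass Amplitudes via Displaced Photon Additions

Claude

*Autonomous unpublished manuscript*

**Abstract.** (i) We determine how many photon additions are needed to prepare a cat state of large amplitude $\beta$. The best fidelity reachable from Gaussian resources with $n$ additions is $\max\{1/2,\operatorname{erf}(n/\sqrt2\beta)\}+o(1)$. The amplitude can therefore grow linearly in $n$, whereas undisplaced additions to a squeezed vacuum give at most order $\sqrt n$. (ii) No Gaussian seed does the same for the compass state: a fixed fidelity above $3/4$ requires $n\ge(1-o(1))\beta^2$. (iii) A superposition of two oppositely squeezed vacua removes this obstruction. With displacements between the additions, its optimal compass fidelity is $\operatorname{erf}(\lambda n/\sqrt2\beta)+o(1)$, where $\lambda=0.6627\ldots$ is the Laplace limit constant. The prepared states asymptotically reproduce the sub-Planck fringes of the target and have at least its quantum Fisher information, which is of order $n^2$.

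## I. Introduction

Gaussian states of light are easy to prepare, but their Wigner functions have no interference fringes. Cat and compass states, which superpose two and four coherent states of amplitude $\beta$, have fringes of width about $1/\beta$. These fringes make them sensitive to small displacements [1,2], and the same states encode the cat codes [3]. Both uses favor large $\beta$.

In optics, non-Gaussianity is usually supplied by heralded photon addition (PA), subtraction or counting. Each event is costly, so it matters how $\beta$ can grow with the number $n$ of events. Arman and Panigrahi [4] studied the states $\hat a^{\dagger n}|\text{seed}\rangle$ for several seeds. These include the squeezed vacuum (Sq) and the superposition of oppositely squeezed vacua (SS), whose photon-added forms were also considered in Ref. [5]. For a few additions they found numerically that the outputs have high fidelity with cat and compass states of equal quantum Fisher information (QFI), at an amplitude that increases with $n$.

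Other schemes give further benchmarks. Generalized photon subtraction yields squeezed cats with $\beta=\sqrt n$ [6]. Korolev *et al.* [7] optimized a two-mode scheme and fitted $\beta\approx0.40+0.78\,n^{0.73}$ at fidelity $0.99$. They also wrote the best multimode fidelity as a finite sum to be maximized numerically. Nesterova and Korolev [8] treated compass states by Fock truncation, which needs $n\approx\beta^2$.

The ultimate limit for Gaussian seeds is the stellar fidelity [9–11], which has been evaluated numerically for cat states [12–14]. Nauth *et al.* [13] interpret it as an overlap with a phase-space ellipse, and Wang *et al.* [14] explain its plateaus by the separation of the coherent components. Squeezing is also known to reduce the Fock-space extent of a cat [15,16]. To our knowledge, none of these works establishes the optimal growth law.

In this paper we prove that law, with exact constants and matching upper and lower bounds. Section II shows that undisplaced additions are limited to $\beta=O(\sqrt n)$. Section III gives the optimal fidelities, Sec. IV their metrological consequences, and Sec. V concludes. The proofs are in the appendices.

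## II. Interference fringes and the limit of undisplaced additions

We use $D[\alpha]=e^{\alpha\hat a^\dagger-\alpha^*\hat a}$ and $S[r]=e^{r(\hat a^2-\hat a^{\dagger2})/2}$ with $r\ge0$. The seeds are
$$|\mathrm{Sq}\rangle=S[-r]|0\rangle,\qquad |\mathrm{SS}\rangle\propto(S[r]+S[-r])|0\rangle .$$
The targets are
$$|\Psi_M\rangle\propto\sum_{j=0}^{M-1}c_j|\alpha_j\rangle,\qquad \alpha_j=\beta e^{2\pi ij/M},\qquad |c_j|^2=1/M, \tag{1}$$
with $M=2$ for the cat and $M=4$ for the compass. The phases of the $c_j$ are arbitrary, so all parity sectors are included. Fidelity means $|\langle\Psi_M|\psi\rangle|^2$ for normalized states.

The fringes are described by $\langle\Psi_M|D[s/\beta]|\Psi_M\rangle$. As $\beta\to\infty$ this tends to
$$O_2(s)=\cos(2\operatorname{Im}s),\qquad O_4(s)=\cos(\operatorname{Re}s+\operatorname{Im}s)\cos(\operatorname{Re}s-\operatorname{Im}s). \tag{2}$$
The central compass fringe thus has area $\pi^2/2\beta^2$ in the plane of displacements. Undisplaced additions shrink it slowly.

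**Proposition 1.** *For every $r$ and $n$, the normalized states $\hat a^{\dagger n}|\mathrm{Sq}\rangle$ and $\hat a^{\dagger n}|\mathrm{SS}\rangle$ have squared overlap at most $3\sqrt{n+1/2}/\beta$ with any coherent state of modulus $\beta$.*

Their fidelity with $\Psi_M$ is therefore at most $(3M+o(1))\sqrt{n+1/2}/\beta$. Any fixed fidelity requires $n=\Omega(\beta^2)$, however strong the squeezing.

## III. Displaced photon addition on squeezed and superposed squeezed states

We keep the seeds and insert displacements between the additions, as in the state-engineering scheme of Dakna *et al.* [17]. Since $D[\gamma^*]\hat a^\dagger D[-\gamma^*]=\hat a^\dagger-\gamma$, at most $n$ displaced additions implement any polynomial $P(\hat a^\dagger)$ of degree at most $n$. Let $\mathcal F_n^{\rm Sq}$ and $\mathcal F_n^{\rm SS}$ be the suprema, over $r$ and such $P$, of the fidelity of $P(\hat a^\dagger)|\mathrm{Sq}\rangle$ and $P(\hat a^\dagger)|\mathrm{SS}\rangle$ with the target.

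We compare these with the stellar fidelity
$$\mathcal F_n^{\rm G}(\Psi)=\sup_G\|G\Pi_nG^\dagger\Psi\|^2,\qquad \Pi_n=\sum_{k\le n}|k\rangle\langle k|, \tag{3}$$
where $G$ runs over Gaussian unitaries. This is the largest fidelity of $\Psi$ with a state of stellar rank at most $n$ (Ref. [10]; Theorem 2 of Ref. [11]). It bounds every protocol that combines Gaussian states and operations with $n$ additions or subtractions, or that heralds on $n$ photons counted in a multimode Gaussian state [9,11,18].

Below, $o(1)$ refers to $\beta\to\infty$ and is uniform in $n$ and in the phases of the $c_j$.

**Theorem 1 (cat state).** *(a) We have*
$$\mathcal F_n^{\rm G}(\Psi_2)=\max\Big\{\frac12,\ \operatorname{erf}\frac{n}{\sqrt2\,\beta}\Big\}+o(1).$$
*For $n$ proportional to $\beta$, the error-function value is attained by displaced additions on Sq with $e^{2r}\simeq2\beta^2/n$.*

*(b) For all finite $\beta>0$ and $n$ such that $y=\sqrt{\beta^4+(n+1)^2}-\beta^2>1/2$,*
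$$1-\mathcal F_n^{\rm Sq}(\Psi_2)\le\frac{2\sqrt{2ey}\;e^{-y}}{1-e^{-2\beta^2}} .$$

For example, taking $y=7.2$ in (b) shows that $n+1\ge3.8\beta+7.2$ guarantees fidelity $0.99$ whenever $\beta\ge2$.

The projector in Eq. (3) selects an ellipse of area $\pi(2n+1)$. Two coherent states fit in an ellipse of length of order $\beta$ and width of order one. Three non-collinear ones do not, which leads to the next result.

**Theorem 2 (compass state, Gaussian seeds).** *Let $\kappa=4/(3\sqrt3)$ and fix $\delta>0$. Then*
$$\mathcal F_n^{\rm G}(\Psi_4)=o(1)+\begin{cases}\max\{\tfrac14,\ \tfrac12\operatorname{erf}(n/\beta)\},& n\le(\kappa-\delta)\beta^2,\\[2pt] 3/4,&(\kappa+\delta)\beta^2\le n\le(1-\delta)\beta^2,\\[2pt] 1,& n\ge(1+\delta)\beta^2 .\end{cases}$$

The SS seed is not subject to this bound. It is extended along both axes, and one polynomial can shape all four arms at once. Our main result gives the exact cost of doing so.

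**Theorem 3 (compass state, SS seed).** *Let $\lambda=\max_{s>0}s/\cosh s=0.66274\ldots$. Then*
$$\mathcal F_n^{\rm SS}(\Psi_4)=\operatorname{erf}\frac{\lambda n}{\sqrt2\,\beta}+o(1).$$
*For $n$ proportional to $\beta$, this value is attained with $e^{2r}\simeq2.30\,\beta^2/n$.*

Once $r$ is fixed, the best $P$ is found by projecting the target onto the span of $\hat a^{\dagger k}|\mathrm{SS}\rangle$, $0\le k\le n$. This is a linear problem of size $n+1$, and the roots of $P$ give the displacements. For $n$ proportional to $\beta$, the seed holds only $O(\beta)$ photons on average, while the target holds about $\beta^2$.

## IV. Closeness via fidelity and metrological power

**Fidelity.** Fix a required fidelity $F\in(3/4,1)$ and put $q=\sqrt2\operatorname{erf}^{-1}F$. Table I lists the resulting costs. At $F=0.99$ we have $q\approx2.576$, so each addition asymptotically contributes $0.388$ to the cat amplitude or $0.257$ to the compass amplitude.

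*Table I. Least number of additions, to leading order in $\beta$.*

| Target | Seed and operations | Least $n$ |
|---|---|---|
| Cat or compass | Sq or SS, undisplaced PAs [4] | $\Omega(\beta^2)$ |
| Cat | Sq, displaced PAs | $q\beta$ |
| Cat | Best Gaussian-seeded protocol | $q\beta$ |
| Compass | Best Gaussian-seeded protocol | $\beta^2$ |
| Compass | SS, displaced PAs | $q\beta/\lambda$ |

**Metrological power.** For pure states, the QFI for displacements generated by $\sqrt2\,\hat x_\theta=\hat ae^{-i\theta}+\hat a^\dagger e^{i\theta}$ is $F_Q(\theta)=8\operatorname{Var}\hat x_\theta$. To leading order it is $16\beta^2\cos^2\theta$ for the cat and $8\beta^2$ for the compass. The remaining infidelity $1-F$ does not lower these values.

**Corollary 1.** *Let $n/\beta\to\nu<\infty$, with $\nu>q$ for the cat and $\nu>q/\lambda$ for the compass. There are states $\psi$, made by at most $n$ displaced additions on Sq and SS respectively, whose fidelity eventually exceeds $F$ and which satisfy*
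$$\langle\psi|D[s/\beta]|\psi\rangle\to O_M(s),\qquad F_Q^\psi(\theta)\ge F_Q^{\Psi_M}(\theta)-o(\beta^2)\quad\text{for each }\theta .$$

*Proof.* The states built in Appendices C and D have the form $\sum_jc_jD[\alpha_j]\phi_j$, with fixed unit vectors $\phi_j$, up to an error that vanishes in norm. We use $D[s/\beta]D[\alpha_j]=e^{2i\operatorname{Im}(s\alpha_j^*)/\beta}D[\alpha_j]D[s/\beta]$ and $D[s/\beta]\phi_j\to\phi_j$. Cross terms vanish by Eq. (A2), which gives the first claim.

The first claim says that the characteristic function of $\hat x_\theta/\beta$ has the same limit in $\psi$ as in the target. The two distributions therefore have the same weak limit. Variance is lower semicontinuous under weak convergence, which gives the second claim. ∎

At fixed fidelity, the compass QFI thus grows at least as $n^2$ in every direction, and the central fringe area falls as $n^{-2}$.

## V. Conclusion

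Displacements between photon additions change the attainable amplitude from order $\sqrt n$ to order $n$. For cat states, a squeezed vacuum is then asymptotically as good as any Gaussian resource. For compass states, every Gaussian seed remains limited to order $\sqrt n$ at high fidelity, while the SS seed achieves linear growth with slope $\lambda/q$.

These results have a definite scope. Except for Proposition 1 and Theorem 1(b), they are asymptotic, and we give no convergence rate. The squeezing we use grows by 3 dB per doubling of $\beta$. The additions are ideal, and heralding probabilities and loss are not analyzed. Finally, $\lambda$ is optimal for displaced additions on SS. More general processing of that seed might improve the constant.

## Appendix A: Notation and standard facts

A state $\sum_k\psi_k|k\rangle$ has Bargmann function $f(z)=\sum_k\psi_kz^k/\sqrt{k!}$ and squared norm $\pi^{-1}\int|f|^2e^{-|z|^2}d^2z$. We write $z=u+iv$. The operator $\hat a^\dagger$ multiplies by $z$, and $\langle\alpha|\psi\rangle=e^{-|\alpha|^2/2}f(\alpha^*)$. With $t=\tanh r$ and $\varepsilon=1-t$, the seeds Sq and SS are proportional to $e^{tz^2/2}$ and $\cosh(tz^2/2)$.

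For a state $\phi$ with momentum wave function $\tilde\phi$, define
$$\Gamma_\phi(\zeta)=e^{-\zeta^2/2}f_\phi(\zeta)=\pi^{-1/4}\int\tilde\phi(p)\,e^{-p^2/2+i\sqrt2p\zeta}\,dp. \tag{A1}$$
Then $\Gamma_\phi(0)=\langle0|\phi\rangle$. For real $\beta$, the state $D[\beta]\phi$ has Bargmann function $e^{z^2/2}\Gamma_\phi(z-\beta)$.

For fixed vectors $\phi,\phi'$,
$$\langle\phi|D[\gamma]|\phi'\rangle\to0\quad\text{as }|\gamma|\to\infty. \tag{A2}$$
This is explicit for coherent states and extends to all vectors by density. In particular, the sum in Eq. (1) has norm $1+o(1)$.

The optimal fidelities are nondecreasing in $n$, and the limiting curves are continuous and monotone in $n/\beta$. It therefore suffices to prove the error-function laws along sequences with $\beta\to\infty$ and $n/\beta\to\nu\in(0,\infty)$. We pass to subsequences freely. The letter $C$ denotes constants independent of $\beta$.

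## Appendix B: Fidelity for undisplaced additions

Put $m=n+1/2$. Since $|z|^{2n}\ge u^{2n}$ and $1+t\le2$,
$$N:=\|z^ne^{tz^2/2}\|^2\ge\frac1\pi\int u^{2n}e^{-\varepsilon u^2-2v^2}du\,dv=\frac{\Gamma(m)\,\varepsilon^{-m}}{\sqrt{2\pi}} .$$

In the Fock basis, $N=\sum_kN_k$ with $N_k=(n+2k)!\,(t/2)^{2k}/k!^2$. The even $k$ sum to $\|z^n\cosh(tz^2/2)\|^2$. For $t>0$ and $k\ge1$ we have $N_{k-1}N_{k+1}/N_k^2\ge k^2/(k+1)^2\ge1/4$, so $N_k\le N_{k-1}+N_{k+1}$. The even terms therefore sum to at least $N/3$, as they also do for $t=0$.

Both unnormalized functions have squared overlap at most $\beta^{2n}e^{-\varepsilon\beta^2}$ with a coherent state of modulus $\beta$. After normalization this is at most
$$\frac{3\sqrt{2\pi}}{\beta}\,\frac{(\varepsilon\beta^2)^me^{-\varepsilon\beta^2}}{\Gamma(m)}\le\frac{3\sqrt m}{\beta}.$$
Here we used $x^me^{-x}\le m^me^{-m}$ and $\Gamma(m)\ge\sqrt{2\pi}\,m^{m-1/2}e^{-m}$. This proves Proposition 1. ∎

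## Appendix C: Fidelity for Gaussian seeds

### 1. An elliptical projector acting on a coherent state

We make the ellipse picture of Ref. [13] quantitative. Since $2\hat a^\dagger\hat a+1=\hat x^2+\hat p^2$, the projector $\Pi=G\Pi_nG^\dagger$ is the spectral projector onto $H\le1$, where
$$H=\frac{(\hat X-X_0)^2}{A^2}+\frac{(\hat Y-Y_0)^2}{B^2},\qquad AB=2n+1,\quad A\ge B .$$
Here $\hat X,\hat Y$ are rotated quadratures. Every ellipse of area $\pi(2n+1)$ occurs for some $G$. The state $|\alpha\rangle$ is centered at $\sqrt2(\operatorname{Re}\alpha,\operatorname{Im}\alpha)$ in the $(x,p)$ plane.

Take any sequence of $G$ and $\alpha$ with $n\to\infty$, so that $A\to\infty$. Let $W$ be the rotation onto the principal axes followed by $D[\alpha]$. Then $W|0\rangle=|\alpha\rangle$ and
$$W^\dagger HW=(\xi+\hat x/A)^2+(\eta+\hat p/B)^2,$$
where $\xi=(\langle\hat X\rangle_\alpha-X_0)/A$ and $\eta=(\langle\hat Y\rangle_\alpha-Y_0)/B$. Pass to a subsequence on which $\xi,\eta,B$ have limits $\xi_*,\eta_*,B_*$, possibly infinite.

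**Lemma 1.** *(a) If $B_*=0$, or if $\xi_*$ or $\eta_*$ is infinite, then $\Pi|\alpha\rangle\to0$.*

*(b) If $\xi_*,\eta_*$ are finite and $0<B_*<\infty$, then $W^\dagger\Pi|\alpha\rangle\to\mathbb 1_I(\hat p)|0\rangle$. The interval $I$ has center $-B_*\eta_*$ and half-length $\ell=B_*\sqrt{1-\xi_*^2}$, and is empty if $|\xi_*|\ge1$.*

*(c) If $\xi_*,\eta_*$ are finite and $B_*=\infty$, then $(1-\Pi)|\alpha\rangle\to0$ when $\xi_*^2+\eta_*^2<1$, and $\Pi|\alpha\rangle\to0$ when $\xi_*^2+\eta_*^2>1$.*

*Proof.* Let $L$ be either $\xi+\hat x/A$ or $\eta+\hat p/B$. Inversion reverses operator order, so
$$W^\dagger\Pi W\le2(1+W^\dagger HW)^{-1}\le2(1+L^2)^{-1}.$$
For the second choice of $L$, the vacuum expectation of the right side is at most $2\sqrt\pi B$, which settles the case $B_*=0$. In the other cases of (a), it tends to zero for the appropriate $L$ by dominated convergence.

In (b) and (c), $W^\dagger HW$ converges on Schwartz functions to $\xi_*^2+(\eta_*+\hat p/B_*)^2$. These functions are a common core, so the convergence holds in the strong resolvent sense. The spectral projectors onto $(-\infty,1]$ then converge strongly, provided $1$ is not an eigenvalue of the limit (Ref. [19], Theorems VIII.24 and VIII.25). In (b) the limit has no eigenvalues. In (c) it is a scalar different from $1$. ∎

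Apply the lemma to all the $\alpha_j$, on a subsequence where each $\|\Pi|\alpha_j\rangle\|$ converges. Call a component *retained* if its limit is positive. If $m$ components are retained, then
$$\limsup\|\Pi\Psi_M\|^2\le m/M. \tag{C1}$$
If $B_*<\infty$, the retained centers lie in a strip of bounded width. No three vertices of the compass do so. Three retained components therefore force $B_*=\infty$, and then they lie in the ellipse dilated by $1+o(1)$.

### 2. Two retained components

**Lemma 2.** *Let $n/\beta\to\nu\in(0,\infty)$, and suppose two components with $|\alpha_j-\alpha_{j'}|=2d\beta$ are retained. Then no other component is retained, and*
$$\limsup\|\Pi\Psi_M\|^2\le\frac2M\operatorname{erf}\frac{\nu}{\sqrt2\,d}.$$
*For each pair, equality holds for a suitable ellipse.*

*Proof.* If $B_*=\infty$, then $B\le A=(2n+1)/B=o(\beta)$, and the two centers cannot both lie within $O(A)$ of the center of the ellipse. So case (b) applies, and no third component is retained.

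The $Y$ separation of the centers is bounded, so their $X$ separation is $2\sqrt2d\beta(1+o(1))$. Define $\Delta=|\xi_{*j}-\xi_{*j'}|/2$. From $AB=2n+1$ we get $B_*=\sqrt2\nu\Delta/d$. The function $\sqrt{1-\xi^2}$ is even and concave, so
$$\frac{\ell_j+\ell_{j'}}2\le B_*\sqrt{1-\Delta^2}=\frac{\sqrt2\nu}{d}\Delta\sqrt{1-\Delta^2}\le\frac{\nu}{\sqrt2d}.$$

The vacuum momentum density is $e^{-p^2}/\sqrt\pi$, so an interval of half-length $\ell$ has probability at most $\operatorname{erf}\ell$. The cross term vanishes by Lemma 1(b) and Eq. (A2). Concavity of $\operatorname{erf}$ on $[0,\infty)$ now gives the bound.

For equality, center the ellipse at the midpoint of the pair, with its long axis through both points and $B=\nu/d$. Then $\eta=0$, $\xi_*=\pm1/\sqrt2$, and both half-lengths equal $\nu/\sqrt2d$. ∎

### 3. Proofs of Theorems 1(a) and 2

One retained component gives at most $1/M$, and a coherent state attains this value asymptotically.

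For the cat, $d=1$, and Lemma 2 gives the formula of Theorem 1(a). The optimal ellipse is centered at the origin, with $G=S[-r]$ and $e^{2r}=A/B\simeq2\beta^2/n$. The state $S[-r]|k\rangle$ is a polynomial of degree $k$ times $e^{tz^2/2}$. Hence $\Pi\Psi_2$ has the form $P(\hat a^\dagger)|\mathrm{Sq}\rangle$ with $\deg P\le n$, as claimed.

For the compass, the best pair is adjacent, with $d=1/\sqrt2$. This gives the first line of Theorem 2 when $n/\beta$ is bounded.

A triangle inside an ellipse covers at most a fraction $3\sqrt3/4\pi$ of its area, and a quadrilateral at most $2/\pi$. Both facts follow by mapping the ellipse affinely to a disk. Three compass centers span area $2\beta^2$, and all four span $4\beta^2$. Retaining three therefore requires $n\ge(\kappa-o(1))\beta^2$, and retaining four requires $n\ge(1-o(1))\beta^2$. With Eq. (C1) and monotonicity in $n$, this proves all the upper bounds and completes the first line.

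The area bounds are attained by the Steiner circumellipse of the triangle and the circumcircle of the square. Dilate these to area $\pi(2n+1)$. In the second and third ranges of the theorem, Lemma 1(c) then shows that $\Pi$ asymptotically fixes three and four components, respectively. Projecting the superposition of those components gives fidelities $3/4-o(1)$ and $1-o(1)$. ∎

### 4. Proof of Theorem 1(b)

Take $G=S[-r]$ and $\sigma=e^{-2r}<1$. The state $G^\dagger|\pm\beta\rangle$ has quadrature variances $\sigma/2$ and $1/2\sigma$, and mean position $\pm\sqrt{2\sigma}\beta$. With $s=(1+\tau)/(1-\tau)$, its photon-number generating function is
$$\langle s^{\hat a^\dagger\hat a}\rangle=\frac{1-\tau}{\sqrt{(1-\tau\sigma)(1-\tau/\sigma)}}\exp\frac{2\tau\sigma\beta^2}{1-\tau\sigma}.$$
For $0<s<1$ this is the Gaussian overlap formula with a thermal state. The right side is analytic for $|s|<(1+\sigma)/(1-\sigma)$, so the identity also holds for $0<\tau<\sigma$.

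Choose $\sigma=y/(n+1)$, which solves $2\sigma\beta^2/(1-\sigma^2)=n+1$. The exponent above is then at most $\tau(n+1)$. Also $1-\tau\le\sqrt{1-\tau\sigma}$ and $s^{-1}\le e^{-2\tau}$. Markov's inequality gives
$$\|(1-\Pi)|\pm\beta\rangle\|^2\le(1-\tau/\sigma)^{-1/2}e^{-\tau(n+1)} .$$
At $\tau=\sigma(1-1/2y)$ the right side equals $\sqrt{2ey}\,e^{-y}$. The sum in Eq. (1) has squared norm at least $1-e^{-2\beta^2}$, so the triangle inequality finishes the proof. ∎

## Appendix D: Fidelity for the SS seed

The proof of Theorem 3 adapts three known tools: the Ullman potential of weighted polynomial approximation [20], local limits of polynomials as functions of exponential type [21], and the construction of peaked holomorphic functions by $\bar\partial$ estimates [22,23].

### 1. The potential of a cross

Let $g(w)=\log|w+\sqrt{w^2-1}|\ge0$ be the Green function of the complement of $[-1,1]$, extended by zero on that segment. Define
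$$V(z)=\frac12\int_0^1g(z^2/s)\,ds,\qquad h(z)=V(z)-\frac\pi4\operatorname{Re}z^2 .$$
The function $V$ is continuous and subharmonic, and it is harmonic off the cross $\mathcal X=[-1,1]\cup[-i,i]$. It is invariant under $z\to iz$ and $z\to z^*$, and $V=\log|z|+O(1)$ at infinity.

For real $u$,
$$V(u)=\frac12\int_0^{\min(1,u^2)}\operatorname{arccosh}(u^2/s)\,ds,\qquad\text{while}\qquad\int_0^1\operatorname{arccosh}(1/s)\,ds=\frac\pi2 .$$
Hence $V=\pi|z|^2/4$ on $\mathcal X$. On the real axis $h\le0$, with equality on $[-1,1]$, and $h(u)\sim-\pi u^2/4$ at infinity.

Differentiating under the integral in the open first quadrant gives
$$\partial_vV=-\operatorname{Im}\big[z\arcsin z^{-2}\big],\qquad \partial_vh=\operatorname{Im}\big[z\arccos z^{-2}\big].$$
Both expressions extend continuously to the closed quadrant, and the first is bounded there. The boundary value $\mu(u)=\partial_vh(u+i0)$ equals $u\operatorname{arccosh}u^{-2}$ for $0<u\le1$, and it vanishes for $u=0$ and $u\ge1$. Substituting $u^{-2}=\cosh s$ gives
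$$\max_{u\ge0}u\,\mu(u)=\lambda, \tag{D1}$$
attained at $u_*$ with $u_*^2=0.5524\ldots$.

From now on $n/\beta\to\nu\in(0,\infty)$, and $R$ is tied to the squeezing by
$$\varepsilon=\pi n/2R^2 .$$
Thus $nV(z/R)=\varepsilon|z|^2/2$ on $R\mathcal X$, and $nh(z/R)=nV(z/R)-\varepsilon\operatorname{Re}z^2/2$ everywhere.

Let $T$ be the quarter turn $f(z)\mapsto f(iz)$. It maps $|\alpha_j\rangle$ to $|\alpha_{j+1}\rangle$ and preserves the class of functions $P(z)\cosh(tz^2/2)$.

### 2. Upper bound

Take any sequence of unit vectors $\psi$ with Bargmann functions $f=P(z)\cosh(tz^2/2)$ and $\deg P\le n$. The squeezing may vary arbitrarily along the sequence.

We have $|f(z)|\le e^{|z|^2/2}$ everywhere, and $\cosh(tz^2/2)\ge\frac12e^{t|z|^2/2}$ on both axes. So $|P|\le2e^{nV(z/R)}$ on $R\mathcal X$. The function $\log|P|-nV(z/R)$ is subharmonic off $R\mathcal X$ and bounded above at infinity. By the maximum principle, the bound on $P$ holds in the whole plane. Consequently
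$$|e^{-z^2/2}f(z)|\le2e^{nh(z/R)}\qquad\text{whenever }\operatorname{Re}z^2\ge0. \tag{D2}$$
The same holds for each $T^{-j}\psi$.

Pass to a subsequence on which $\beta/R\to b\in[0,\infty]$. If $b=\infty$, Eq. (D2) at $z=\beta$ shows that all four overlaps $\langle\alpha_j|\psi\rangle$ tend to zero, and so does the fidelity.

Suppose $b<\infty$. For fixed $\zeta$ we have $(\beta+\zeta)/R\to b$ and $n/R\to\nu b$. Integrate $\partial_vh$ from the real axis, where $h\le0$, and use Eq. (D1). This gives
$$\limsup\,nh\big((\beta+\zeta)/R\big)\le\nu b\,\mu(b)\,|\operatorname{Im}\zeta|\le\lambda\nu|\operatorname{Im}\zeta| .$$

On a further subsequence, $D[-\beta]T^{-j}\psi$ converges weakly to a vector $\phi_j$ for each $j$. Weak convergence implies pointwise convergence of Bargmann functions, so Eq. (D2) yields
$$|\Gamma_{\phi_j}(\zeta)|\le2e^{\lambda\nu|\operatorname{Im}\zeta|}.$$
By the Paley–Wiener theorem, an entire function that obeys this bound and is square integrable on the real line has Fourier transform supported in $[-\lambda\nu,\lambda\nu]$. By Eq. (A1), $\tilde\phi_j$ vanishes outside $|p|\le\lambda\nu/\sqrt2$. The Cauchy–Schwarz inequality then gives
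$$|\langle0|\phi_j\rangle|^2\le\operatorname{erf}(\lambda\nu/\sqrt2)\,\|\phi_j\|^2 .$$

It remains to bound the total weight. The vector $\Phi=\sum_jT^jD[\beta]\phi_j$ satisfies $\langle\Phi|\psi\rangle\to\sum_j\|\phi_j\|^2$. By Eq. (A2), $\|\Phi\|^2$ has the same limit. Hence $\sum_j\|\phi_j\|^2\le1$, and
$$\limsup|\langle\Psi_4|\psi\rangle|^2\le\sum_j|\langle0|\phi_j\rangle|^2\le\operatorname{erf}(\lambda\nu/\sqrt2).$$

### 3. Construction

Fix $0<k<k'<\lambda\nu$. Let $\phi$ be the vacuum restricted to $|p|\le k/\sqrt2$ and normalized, and write $\Gamma=\Gamma_\phi$. Then $|\langle0|\phi\rangle|^2=\operatorname{erf}(k/\sqrt2)$. Equation (A1) and Plancherel's theorem give
$$|\Gamma(u+iv)|\le e^{k|v|},\qquad\int|\Gamma(u+iv)|^2du\le Ce^{2k|v|}. \tag{D3}$$

Choose $R=\beta/u_*$. Then $\varepsilon\to0$ and $e^{2r}\simeq2/\varepsilon=4\beta^2/(\pi u_*^2n)$, which is the squeezing stated in the theorem. We will find a polynomial $P$ of degree at most $n$ such that $P(z)\cosh(tz^2/2)$ approaches $D[\beta]\phi$ in norm.

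*Step 1: a local approximation.* We have $(n/R)\mu(u_*)\to\lambda\nu$, and $h$ vanishes on the real axis near $u_*$. By continuity of $\partial_vh$, there is $\rho\in(0,1/10)$ such that, for large $\beta$,
$$nh(z/R)\ge k'|v|\qquad\text{for }|z-\beta|\le2\rho\beta. \tag{D4}$$

Put $\zeta=z-\beta$ and $\delta=(k'-k)/4\rho$. Take a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|\zeta|\le\rho\beta$, vanishes for $|\zeta|\ge2\rho\beta$, and has $|\nabla\chi|\le C/\beta$. Define
$$Q(z)=2\chi\,e^{\varepsilon z^2/2}\,e^{-\delta\zeta^2/\beta}\,\Gamma(\zeta).$$
Then
$$Q(z)\cosh(tz^2/2)=e^{z^2/2}\,\Gamma(\zeta)\,E(\zeta),\qquad E=\chi\,e^{-\delta\zeta^2/\beta}\,(1+e^{-tz^2}).$$
On the support of $\chi$ we have $\operatorname{Re}z^2\ge\beta^2/2$. So $E(\zeta)\to1$ pointwise, and $|E|\le2e^{v^2/2}$ for large $\beta$. The squared distance in $L^2(e^{-|z|^2}d^2z/\pi)$ from $Q\cosh(tz^2/2)$ to the Bargmann function of $D[\beta]\phi$ is
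$$\frac1\pi\int|E-1|^2\,|\Gamma(\zeta)|^2e^{-2v^2}d^2\zeta .$$
It tends to zero by Eq. (D3) and dominated convergence.

*Step 2: correction to a polynomial.* The derivative $\bar\partial Q$ is supported in the annulus $\rho\beta\le|\zeta|\le2\rho\beta$. There
$$-\frac\delta\beta\operatorname{Re}\zeta^2=-\frac{\delta|\zeta|^2}{\beta}+\frac{2\delta v^2}{\beta}\le-\delta\rho^2\beta+(k'-k)|v| .$$
Together with Eqs. (D3) and (D4), this gives $|\bar\partial Q|\,e^{-nV(z/R)}\le C\beta^{-1}e^{-\delta\rho^2\beta}$. The annulus has area $O(\beta^2)$, so
$$\int|\bar\partial Q|^2e^{-2nV(z/R)}d^2z\le Ce^{-2\delta\rho^2\beta}.$$

We use Hörmander's theorem (Ref. [22], Theorem 4.4.2). If $\varphi$ is subharmonic on $\mathbb C$ and $\int|J|^2e^{-\varphi}<\infty$, then $\bar\partial w=J$ has a solution with
$$\int|w|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|J|^2e^{-\varphi}.$$
Apply it with $\varphi=2nV(z/R)$ and $J=\bar\partial Q$, and set $P=Q-w$. Then $P$ is entire. Since $Q$ has compact support and $V=\log|z|+O(1)$, the function $|P|^2|z|^{-2n-4}$ is integrable near infinity. Monomials are orthogonal on circles, so all Taylor coefficients of degree above $n$ vanish. Thus $P$ is a polynomial of degree at most $n$.

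*Step 3: the correction is negligible.* By Step 2,
$$\int|w\cosh(tz^2/2)|^2e^{-|z|^2}d^2z\le Ce^{-2\delta\rho^2\beta}\,\sup_z\,(1+|z|^2)^2\,e^{2nV(z/R)+t|\operatorname{Re}z^2|-|z|^2}.$$
By symmetry we may take $0\le v\le u$. Since $\partial_vV$ and $n/R$ are bounded, the exponent in the supremum is at most
$$2nh(u/R)+Cv-(1+t)v^2\le2h(u/R)+C .$$
Here we also used $h\le0$ on the real axis. Because $h$ decreases quadratically there, the supremum is $O(R^4)=O(\beta^4)$. The right side therefore tends to zero. With Step 1, this shows that $P(z)\cosh(tz^2/2)$ approaches $D[\beta]\phi$ in norm.

*Step 4: four components.* The polynomial $P_4(z)=\sum_jc_jP(i^jz)$ has degree at most $n$, and $\cosh(tz^2/2)$ is invariant under $T$. Hence $P_4(z)\cosh(tz^2/2)$ approaches $\sum_jc_jT^jD[\beta]\phi$ in norm. By Eq. (A2), this vector has norm tending to $1$, and its fidelity with $\Psi_4$ tends to $|\langle0|\phi\rangle|^2=\operatorname{erf}(k/\sqrt2)$. Letting $k\uparrow\lambda\nu$ matches the upper bound and proves Theorem 3. ∎
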